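\documentclass[reqno,12pt]{amsart}
\usepackage[body={17cm,22cm}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\A}{\mathbf{A}}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\BG}{\mathbb{G}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\BH}{\mathrm{BH}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\bk}{\bar{k}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\begin{document}

\title[A criterion for strong approximation]{A criterion for strong approximation on varieties with an action of a linear group}
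\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected linear group over a number field $k$, let $X$ be a smooth $G$-variety with a dense orbit $G/H$, where $H$ is connected, and let $S$ be any non-empty finite set of places. We show that $X$ satisfies strong approximation with Brauer--Manin obstruction off $S$ if and only if:

(A) every regular function that is bounded at the places of $S$ is a linear combination of invertible functions on $X_{\bk}$;

(B) the torus dual to the invertible functions has no Hecke character of infinite order that is trivial at $S$.

The simple factors of $G$ may be compact at $S$. When (A) or (B) fails, we determine the closure of the rational points. For arbitrary $H$, we decide when the integral points of a model are Zariski dense, provided that one of them lies in the dense orbit.
\end{abstract}

\maketitle
\tableofcontents

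\section{Introduction}

Fix a number field $k$, with ring of ad\`eles $\A$ and set of archimedean places $\infty_k$. For a finite set $S$ of places, put $k_S=\prod_{v\in S}k_v$, so that $\A=k_S\times\A^S$. For a $k$-variety $X$, write $\pr^S:X(\A)\to X(\A^S)$ for the projection. The Brauer--Manin pairing is $\langle b,x\rangle=\sum_v\mathrm{inv}_v\,b(x_v)$. The set of adelic points orthogonal to a subgroup $B\subset\Br(X)$ is $X(\A)^B$, or $X(\A)^{\Br}$ when $B=\Br(X)$.

\begin{defi}[\cite{CTX}]
The variety $X$ satisfies \emph{strong approximation with Brauer--Manin obstruction off $S$} if $X(k)$ is dense in $\pr^S(X(\A)^{\Br})$.
\end{defi}

Let $G$ be a connected linear $k$-group. We call a $G$-variety $X$ \emph{almost homogeneous with stabilizer $H$} if it is smooth, geometrically integral, and contains a $G$-stable open subset $U\cong G/H$. Suppose that $H$ is connected and that $S\ne\emptyset$. Cao \cite[Th\'eor\`eme 1.4]{C} proved strong approximation with Brauer--Manin obstruction off $S$ under the following two hypotheses:
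\begin{itemize}
\item[(H1)] $G'(k_S)$ is non-compact for every $k$-simple factor $G'$ of the semisimple part of $G$;
\item[(H2)] $S=\infty_k$ or $\bk[X]^\times=\bk^\times$.
\end{itemize}
Neither can simply be dropped, but neither is necessary. For instance, (H1) is irrelevant when $X$ is complete, by Borovoi's theorem on weak approximation \cite{B}. This leaves two questions.

\begin{ques}\label{q1}
For exactly which $S$ does $X$ satisfy strong approximation with Brauer--Manin obstruction off $S$?
\end{ques}

\begin{ques}\label{q2}
For the other $S$, what is the closure of $X(k)$ in $X(\A^S)$?
\end{ques}

Let $k[X]^b$ be the algebra of regular functions that are bounded on $X(k_v)$ for every $v\in S$. Let $X^{tor}$ be the torus with character group $\bk[X]^\times/\bk^\times$. A \emph{Hecke character} of a torus $T$ is a continuous unitary character of $T(\A)/T(k)$. Our main result answers Question \ref{q1} in terms of $X$ alone.

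\begin{thm}[cf.\ Theorem \ref{main}]\label{intro1}
Let $X$ be an almost homogeneous $G$-variety with connected stabilizer, and let $S$ be a non-empty finite set of places. Then $X$ satisfies strong approximation with Brauer--Manin obstruction off $S$ if and only if both of the following hold.
\begin{itemize}
\item[(A)] Every element of $k[X]^b$ is a $\bk$-linear combination of elements of $\bk[X]^\times$.
\item[(B)] Every Hecke character of $X^{tor}$ that is trivial on $X^{tor}(k_S)$ has finite order.
\end{itemize}
In that case, for every open subgroup $\Gamma\subset G(k_S)$ of finite index, the closure of $\Gamma\cdot X(k)$ in $X(\A)$ contains $X(\A)^{\Br}$.
\end{thm}

Condition (B) is automatic if $S\supset\infty_k$. If $\bk[X]^\times=\bk^\times$, the criterion reads $k[X]^b=k$. Hypothesis (H1) implies (A) by Lemma \ref{condA}, and (H2) implies (B). So the theorem contains \cite[Th\'eor\`eme 1.4]{C}; to recover the statement there about real components, take $S=\infty_k$ and let $\Gamma$ be the identity component.

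For Question \ref{q2} we add to the Brauer--Manin conditions those given by Hecke characters with finite image at $S$. This defines a set $X(\A)^{\BH_S}$ lying between $X(k)$ and $X(\A)^{\Br}$ (Definition \ref{defBH}).

\begin{thm}[cf.\ \S\ref{secq2}]\label{intro2}
Let $X$ and $S$ be as in Theorem \ref{intro1}. Then $Z=\Spec k[X]^b$ is a homogeneous space of $G$, and the fibres $X_z$ of $X\to Z$ are smooth and geometrically integral. In $X(\A^S)$ one has
\[
\overline{X(k)}=\coprod_{z\in Z(k)}\overline{\pr^S\bigl(X_z(\A)^{\BH_S}\bigr)} .
\]
If $S\supset\infty_k$ or $\bk[X]^\times=\bk^\times$, one may replace $X_z(\A)^{\BH_S}$ by $X_z(\A)^{\Br(X_z)}$.
\end{thm}

The central step of the proof, Theorem \ref{orbit}, allows any stabilizer. It also gives the following.

\begin{thm}[cf.\ \S\ref{secint}]\label{intro3}
Let $X$ be almost homogeneous with arbitrary stabilizer, and let $S\supset\infty_k$ be finite. Let $\CX$ be a separated model of $X$ of finite type over the ring $\CO_S$ of $S$-integers, and suppose that $\CX(\CO_S)$ meets $U$. Then $\CX(\CO_S)$ is Zariski dense in $X$ if and only if $k[X]^b=k$ and, in case $|S|=1$, also $k[X]^\times=k^\times$.
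\end{thm}

Parts of Theorem \ref{intro1} were known in the following cases.

(i) $X=G$ and $S\supset\infty_k$. Sufficiency is due to Kneser and Platonov for simply connected groups, and to Harari \cite{Ha} and Demarche \cite{D11} in general. Cao, Demarche and Xu \cite{CDX} showed that (H1) is then necessary, working with the algebraic Brauer group.

(ii) $X=U$, $S\supset\infty_k$, and (H1) holds (Colliot-Th\'el\`ene and Xu \cite{CTX}, Borovoi and Demarche \cite{BD}).

(iii) (H1) and (H2) hold (Cao and Xu \cite{CX,CX1} and Wei \cite{W} for $H=1$, Cao \cite{C} in general).

(iv) $X$ is complete (Borovoi \cite{B}).

Later work removes closed subsets of codimension two, still under (H1) \cite{CLX,CH}, or approximates at all places on toric varieties with $k[X]=k$ \cite{Sa,WXZ}. That bounded functions obstruct the density of integral points is well known; see \cite{DW,JS,Wi} for forms of this obstruction.

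From \cite{C} we take the fact that a point of the Brauer--Manin set is a limit of certain adelic translates of rational points of $U$. One must then approximate these translates. When (H1) fails, $G$ has too few $S$-integral points for this, and we use elements $g\in G(k)$ with denominators for which $gu$ is nevertheless integral on $X$. They are values of rational curves in $G$ whose poles point towards $X\setminus U$ or along $H$. Such curves exist over $k$ by the theorem of Raghunathan and Ramanathan \cite{RR} on torsors over the affine line. Rational curves were used for strong approximation in other settings by Chen and Zhu \cite{CZ} and by Zhang \cite{Z}.

We do not determine the closure of $X(k)$ for disconnected $H$. Theorem \ref{intro1} is then false, even for $X=U$ \cite{D17}, while for complete $X$ it would imply a positive answer to the inverse Galois problem (see \cite{Ha07}).

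\medskip

The paper is organized as follows. In \S\ref{s2} we construct affine lines on $X$ over any field of characteristic zero. In \S\ref{s3} we study bounded functions and show that (A) provides enough lines. In \S\ref{s4} we use the lines to approximate along the orbit of a rational point. Section \ref{s5} concerns Hecke characters, and \S\ref{s6} contains the proofs of the three theorems.

\bigskip

\textbf{Conventions and notation.}
A variety is a separated $k$-scheme of finite type. For a connected linear group $G$, we write $G^u$ for the unipotent radical, $G^{tor}$ for the maximal toric quotient, $G^{ssu}=\Ker(G\to G^{tor})$, $G^{ss}=G^{ssu}/G^u$, and $G^*$ for the group of characters over $\bk$. The identity component of $G(k_\infty)=\prod_{v\in\infty_k}G(k_v)$ is $G(k_\infty)^+$. We regard $G(k_v)$ and $G(k_S)$ as subgroups of $G(\A)$.

We use the following classical facts freely (see \cite{PR}).
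\begin{itemize}
\item $G(k)$ is Zariski dense in $G$.
\item $G(k_v)$ is compact if and only if $G$ is reductive and anisotropic over $k_v$.
\item The $k_v$-points of a homogeneous space of $G$ form finitely many orbits under $G(k_v)$, all open.
\item If $G=G^{ssu}$ is simply connected, then $G$-torsors satisfy the Hasse principle. If moreover $S\neq\emptyset$ and (H1) holds, then $G(k)$ is dense in $G(\A^S)$.
\end{itemize}

\section{Preliminaries on $G$-varieties and their affine lines}\label{s2}

In this section $k$ is any field of characteristic $0$, and $X$ is an almost homogeneous $G$-variety. We fix $u\in U(k)$, with stabilizer $H$, not necessarily connected. The map $g\mapsto gu$ gives inclusions $k[X]\subset k[U]\subset k[G]$. The aim is Proposition \ref{integral}, which says that a shortage of affine lines produces regular functions.

\subsection{Invertible functions}
By Rosenlicht's lemma, every element of $\bk[X]^\times$ is a constant multiple of a character of $G$. Put $T=X^{tor}$. The inclusion $T^*\subset G^*$ gives a surjective homomorphism $\psi:G\to T$, independent of $u$, and a morphism
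\[
\pi:X\to T\qquad\text{with}\qquad \pi(u)=1,\quad \pi(gx)=\psi(g)\pi(x).
\]
Let $G_1$ be the identity component of $\Ker(\psi)$. It contains $G^{ssu}$.

\begin{lem}\label{connected}
If $H$ is connected, then $\Ker(\psi)$ is connected.
\end{lem}

\begin{proof}
Let $\chi\in G^*$ and $m\ge1$ satisfy $\chi^m\in T^*$. Then $\chi$ is trivial on $H$, so $\chi\in\bk[U]^\times$. Its $m$-th power is invertible on the normal variety $X_{\bk}$, so $\chi\in T^*$. Thus $G^*/T^*$ is torsion-free, and $\Ker(\psi)/G^{ssu}$ is a torus.
\end{proof}

\subsection{Curves with a prescribed pole}

\begin{lem}\label{RR}
Let $x$ be a closed point of $\BA^1_k$, with completed local ring $\widehat\CO_x$ and fraction field $\widehat K_x$. For every $\lambda\in G(\widehat K_x)$ there is a $k$-morphism $\gamma:\BA^1\setminus\{x\}\to G$ with $\gamma\in G(\widehat\CO_x)\,\lambda$.
\end{lem}

\begin{proof}
Glue the trivial $G$-torsors on $\BA^1\setminus\{x\}$ and on $\Spec\widehat\CO_x$ by means of $\lambda$. The assertion is that the resulting torsor $\mathcal E$ on $\BA^1$ is trivial. By \cite{RR}, in characteristic $0$ every torsor on $\BA^1_k$ under a connected reductive $k$-group comes from $k$. The fibre of $\mathcal E$ at a rational point other than $x$ is trivial, so $\mathcal E/G^u$ is trivial. Hence $\mathcal E$ is induced from a $G^u$-torsor, which is trivial because $\BA^1$ is affine.
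\end{proof}

\begin{defi}
A \emph{$u$-curve} is an element $\gamma\in G(k(t))$, regular at $0$ with $\gamma(0)=1$, such that $t\mapsto\gamma(t)u$ extends to a morphism $\BA^1\to X$. Let $L_u\subset G$ be the closed subgroup generated by the images of all $u$-curves. Let $\Lambda_u\subset G(k)$ be the monoid generated by the values $\gamma(\tau)$, where $\gamma$ is a $u$-curve regular at $\tau\in k$.
\end{defi}

\begin{lem}\label{Lambda}
The group $L_u$ is connected and defined over $k$, and $\Lambda_u$ is a group. If $k$ is a number field and $v$ is a place, the closure of $\Lambda_u$ in $G(k_v)$ is an open subgroup of $L_u(k_v)$.
\end{lem}

\begin{proof}
If $\gamma$ is a $u$-curve regular at $\tau\in k$, then $\gamma(\tau)^{-1}\gamma(t+\tau)$ is a $u$-curve with value $\gamma(\tau)^{-1}$ at $-\tau$. So $\Lambda_u$ is a group. By \cite[Proposition 2.2]{Bo}, $L_u$ is a connected $k$-subgroup, and for suitable $u$-curves $\gamma_i$ and signs the rational map
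\[
\BA^m\dashrightarrow L_u,\qquad (t_1,\dots,t_m)\mapsto\gamma_1(t_1)^{\pm1}\cdots\gamma_m(t_m)^{\pm1}
\]
is dominant. It is smooth on a dense open subset $V\subset\BA^m$. The image of $V(k_v)$ is open in $L_u(k_v)$, and it lies in the closure of $\Lambda_u$ because $V(k)$ is dense in $V(k_v)$.
\end{proof}

\begin{prop}\label{integral}
Let $f\in k[G]$ be right invariant under $L_u$. Then $f$ is right invariant under the identity component $H^0$, and the coefficients of
\[
\Phi_f(Y)=\prod_{h\in H(\bk)/H^0(\bk)}\bigl(Y-f(\,\cdot\,h)\bigr)
\]
belong to $k[X]$.
\end{prop}

\begin{proof}
Call an \emph{arc} an element $\lambda\in G(E((s)))$, with $E/k$ finite, such that $\lambda u\in X(E[[s]])$. We claim that $f(\lambda)\in E[[s]]$ for every arc.

Choose a closed point $x\neq0$ of $\BA^1_k$ with residue field $E$, and a $k$-isomorphism $\widehat\CO_x\cong E[[s]]$. Lemma \ref{RR} gives $\gamma=a\lambda$, regular outside $x$, with $a\in G(E[[s]])$. Multiplying on the left by $\gamma(0)^{-1}$, we may assume $\gamma(0)=1$. Since $\gamma u=a\lambda u\in X(\widehat\CO_x)$, the element $\gamma$ is a $u$-curve. Therefore $f(\lambda)=f(a^{-1}\gamma)=f(a^{-1})\in E[[s]]$, as claimed.

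If $g\in G(E)$ and $h\in H^0(E((s)))$, then $gh$ is an arc. A non-constant regular function on $H^0_{\bk}$ has a pole along some curve. So $h\mapsto f(gh)$ is constant on $H^0$ for every $g\in G(\bk)$, which is the first assertion.

Let $c$ be a coefficient of $\Phi_f$. It is invariant under $H$ and under the Galois group, so $c\in k[U]$. It is integral on arcs, because $\lambda h$ is an arc whenever $\lambda$ is an arc and $h\in H(\bk)$. Suppose that $c$ has a pole along a prime divisor of $X$. Choose a closed point of this divisor at which $1/c$ is regular and vanishes, and a formal curve through it that is not contained in $X\setminus U$. This gives $\xi\in X(E[[s]])\cap U(E((s)))$ with $c(\xi)\notin E[[s]]$. Over a finite extension of $E((s))$, which is a field of the same form, we have $\xi=\lambda u$ for an arc $\lambda$. This is a contradiction. Since $X$ is normal, $c\in k[X]$.
\end{proof}

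\section{Bounded functions and the compact quotient}\label{s3}

From now on $k$ is a number field and $S$ is a non-empty finite set of places. In this section $X$ is an almost homogeneous $G$-variety. We identify $k[X]^b$ with a ring of invariants, describe its spectrum, and bound $L_u$ from below.

\subsection{Bounded functions as invariants}
Let $N_1\subset G^{ssu}$ be the inverse image of the product of those $k$-simple factors $G'$ of $G^{ss}$ for which $G'(k_S)$ is not compact. The group $G/N_1$ is reductive. Let $C$ be its connected centre, and let $C'\subset C$ be the smallest $k$-subtorus such that $C/C'$ is anisotropic over $k_v$ for all $v\in S$. Let $N$ and $\widetilde C$ be the inverse images of $C'$ and $C$ in $G$. We shall use two properties.

\begin{itemize}
\item[(N1)] The group $(G/N)(k_S)$ is compact. As $S\ne\emptyset$, the group $G/N$ is reductive and anisotropic over $k$, and all its connected closed $k$-subgroups are reductive.
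\item[(N2)] Every homomorphism from $N$ to a linear $k$-group with compact group of $k_S$-points is trivial.
\end{itemize}
The first holds by construction. For the second, the image is reductive and anisotropic over every $k_v$ with $v\in S$. So the homomorphism kills $N_1$, and then it kills $C'$ by minimality.

\begin{lem}\label{bounded}
We have $k[X]^b=k[X]^N$.
\end{lem}

\begin{proof}
Let $f\in k[X]^N$ and $v\in S$. By (N1), $f$ is bounded on each $G(k_v)$-orbit. The set $U(k_v)$ is a finite union of orbits and is dense in $X(k_v)$. Hence $f\in k[X]^b$.

Conversely, let $f\in k[X]^b$. Its translates under $G(k)$ span a finite-dimensional $G$-module $V\subset k[X]^b$. For $v\in S$, the supremum over $X(k_v)$ is a $G(k_v)$-invariant norm on $V\otimes k_v$. Let $\bar G$ be the image of $G$ in $\mathrm{GL}(V)$. The image of $G(k_v)$ is relatively compact and has finite index in $\bar G(k_v)$. So $\bar G(k_S)$ is compact, and $N$ acts trivially on $V$ by (N2).
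\end{proof}

\begin{lem}\label{condA}
Condition {\rm(A)} holds if and only if $G^{ssu}$ acts trivially on $k[X]^N$. In particular, {\rm(H1)} implies {\rm(A)}.
\end{lem}

\begin{proof}
Invertible functions are invariant under $G^{ssu}$. Conversely, if $G^{ssu}$ acts trivially, then $\bk[X]^N$ is spanned by eigenfunctions $f$ of the torus $G/NG^{ssu}$. This torus is anisotropic over $k$. Hence the product of the Galois conjugates of $f$ is $G$-invariant, so it is a non-zero constant, and $f$ is invertible. Under (H1) we have $G^{ssu}=N_1\subset N$.
\end{proof}

\subsection{The compact quotient}

\begin{prop}\label{quotient}
Suppose that the stabilizer $H$ is connected.

(1) The scheme $Z=\Spec k[X]^b$ is a homogeneous space of $G/N$, and its stabilizers in $G$ are connected. The set $Z(k)$ is closed and discrete in $Z(\A^S)$.

(2) Let $z\in Z(k)$, with stabilizer $L\subset G$. Then $X_z$ is smooth and geometrically integral, and $U_z$ is a dense homogeneous space of $L$ with connected geometric stabilizers.

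(3) If $U_z(k)\ne\emptyset$, then $k[X_z]^b=k$. If moreover $\bk[X]^\times=\bk^\times$, then $\bk[X_z]^\times=\bk^\times$.
\end{prop}

\begin{proof}
(1) Choose a finite-dimensional $G$-submodule $V\subset k[X]^N$ that generates the fraction field of $k[X]^N$. It defines an equivariant morphism $\varphi:X\to V^\vee$. By Kempf's theorem \cite[\S4]{K}, the orbit of a rational vector under a $k$-anisotropic reductive group is closed. So $Z'=\varphi(U)$ is closed, and $\varphi$ maps $X$ onto $Z'$. By generic smoothness and homogeneity, $X\to Z'$ is smooth. Every $f\in k[X]^N$ comes from a rational function on $Z'$, which is regular by faithful flatness. Thus $Z'=Z$.

Let $u\in U(k)$ have stabilizer $H$, and let $L$ be the stabilizer of $\varphi(u)$. Then $NH\subset L^0$, so $\varphi|_U$ lifts to $G/L^0$. Since $G/L^0\to Z$ is finite and $X$ is normal, the lift extends to $X$. It follows that $k[G/L^0]\subset k[X]^N=k[Z]$, whence $L=L^0$. Finally, $Z$ is affine and $Z(k_S)$ is compact by (N1). This gives the last assertion.

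(2) The morphism $\varphi$ is smooth. By homogeneity $U$ is dense in every fibre, and the connected group $L$ is transitive on $U_z$.

(3) Lemma \ref{bounded} for $(L,X_z)$, together with (N2), gives $k[X_z]^b\subset k[X_z]^N$. Let $W\subset k[X_z]^N$ be a finite-dimensional $L$-submodule. We have $X=G\times^LX_z$, and the sections of the vector bundle $G\times^LW$ on $Z$ are $N$-invariant functions on $X$. This bundle is generated by its sections, since $Z$ is affine. So every element of $W$ extends to an element of $k[X]^N=k[Z]$, and is therefore constant.

Let $\psi_z:L\to T_z$ and $\pi_z:X_z\to T_z$ be the maps of \S\ref{s2}, where $T_z=X_z^{tor}$. Since $k[X_z]^b=k$, the torus $T_z$ has no non-trivial quotient with compact group of $k_S$-points, and hence no such subtorus. Write $G/N_1$ as an almost direct product $C'\cdot G_c$, with $G_c$ connected and $G_c(k_S)$ compact. Then $L/N_1=C'\cdot L_c$, where $L_c$ is the identity component of $(L/N_1)\cap G_c$. The homomorphism $\psi_z$ kills $N_1$ and $L_c$. If $m$ is the order of $C'\cap G_c$, then $\psi_z^m$ extends to a homomorphism $\alpha:G\to T_z$. The formula $(g,y)\mapsto\alpha(g)\pi_z(y)^m$ defines a surjective morphism $X\to T_z$. If $\bk[X]^\times=\bk^\times$, this forces $T_z=1$.
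\end{proof}

\subsection{The group generated by the curves}

\begin{prop}\label{enough}
Suppose that $X$ satisfies {\rm(A)}, the stabilizer being arbitrary. Then $G_1\subset L_uN_1$ for every $u\in U(k)$.
\end{prop}

\begin{proof}
By (N1), $G/L_u\widetilde C$ is a quotient of a reductive group by a reductive subgroup, so it is affine. Let $f\in k[G/L_u\widetilde C]\subset k[G]$. Since $N$ is normal, $f$ and its right translates are left invariant under $N$. By Proposition \ref{integral}, the coefficients of $\Phi_f$ lie in $k[X]^N$. By Lemma \ref{condA} they are invariant under $G^{ssu}$. Hence $f$ takes finitely many values on the connected group $G^{ssu}$, and is constant there. As $G=G^{ssu}\widetilde C$, the function $f$ is constant. We conclude that $G=L_u\widetilde C$.

Since $C$ is central in $G/N_1$, the image of $L_u$ in $G/N_1$ contains the derived group. Thus $G^{ssu}\subset L_uN_1$, and $G/L_uN_1$ is a torus. Let $\chi$ be a character of this torus over $\bk$. By Proposition \ref{integral}, the functions $\chi^{\pm1}$ are invariant under $H^0$ and integral over $\bk[X]$. If $m=[H:H^0]$, then $\chi^{\pm m}\in\bk[U]$, and so $\chi^{\pm m}\in\bk[X]$ by normality. Hence $\chi^m\in T^*$, and $\chi$ is trivial on the connected group $G_1$.
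\end{proof}

\section{Approximation along the orbit of a rational point}\label{s4}

In this section $G^{ssu}$ is simply connected, and $X$ is an almost homogeneous $G$-variety satisfying (A), with arbitrary stabilizer. We fix $u\in U(k)$ and an open normal subgroup $\Gamma\subset G(k_S)$ of finite index $n$. Put
\begin{equation}\label{defD}
D=\overline{\Gamma\cdot G(k)\cdot G^{ssu}(\A)\cdot G_1(k_\infty)^+}\subset G(\A).
\end{equation}
Since $G^{ssu}(\A)$ contains all commutators, $D$ is a closed normal subgroup with commutative quotient. It does not depend on $u$. We shall show that $Du$ lies in the closure of $\Gamma G(k)u$.

\subsection{Composition of approximations}
Choose a finite set $P_0\supset S\cup\infty_k$ such that $G$, $X$, the action and $u$ extend to an affine group scheme $\mathcal G$, a separated scheme $\CX$, an action and a point over $\CO_{P_0}$. For $v\notin P_0$ put
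\[
K_v=\mathcal G(\CO_v),\qquad \Sigma_v=\{g\in G(k_v):\ gu\in\CX(\CO_v)\}.
\]
The set $\Sigma_v$ is open, and $K_v\subset\Sigma_v=K_v\Sigma_v$.

\begin{defi}
A \emph{box} is a pair $(P,V)$, where $P\supset P_0$ is finite and $V\subset G(k_P)$ is open. It \emph{contains} the elements of $V\times\prod_{v\notin P}K_v$. It is \emph{attained} by $\delta\in G(k)$ if $\delta\in\Gamma V$ and $\delta\in\Sigma_v$ for all $v\notin P$. Let $M=M(\Gamma)$ be the set of $g\in G(\A)$ such that every box containing $g$ is attained.
\end{defi}

Let $P'\supset P$ and $V'\subset V\times\prod_{v\in P'\setminus P}K_v$. If $(P',V')$ is attained, so is $(P,V)$. In testing membership of $M$ we may therefore enlarge $P$ and shrink $V$.

\begin{lem}\label{monoid}
(1) The set $M$ is closed, contains $1$, and is stable under left multiplication by $\Gamma$ and by $G(k)$.

(2) The set $Mu$ lies in the closure of $\Gamma G(k)u$ in $X(\A)$.

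(3) If $g,h\in M$ and $h_v=1$ for almost all $v$, then $gh\in M$.

(4) If $v\notin S$ and $h\in G(k_v)\cap M(G(k_S))$, then $h^n\in M(\Gamma)$.
\end{lem}

\begin{proof}
(1) The complement of $M$ is the union of the boxes that are not attained, so it is open. A box containing $1$ is attained by $1$, and stability under $\Gamma$ is clear. Let $\delta_0\in G(k)$, and take $P$ so large that $\delta_0\in K_v$ for $v\notin P$. If $\delta$ attains $(P,\delta_0^{-1}V)$, then $\delta_0\delta$ attains $(P,V)$, because $\Gamma$ is normal.

(2) Let $W\times\prod_{v\notin P}\CX(\CO_v)$ be an open neighbourhood of $gu$, with $g\in M$ and $P$ large. Apply the definition to $V=\{g'\in G(k_P): g'u\in W\}$.

(3) Let $(P,V)$ contain $gh$. We may assume that $g_v\in K_v$ and $h_v=1$ for $v\notin P$. Choose open neighbourhoods $V_1$ and $V_2$ of the $P$-components of $g$ and $h$ with $V_1V_2\subset V$. Let $\delta_1$ attain $(P,V_1)$, and choose $P'\supset P$ such that $\delta_1\in K_v$ for $v\notin P'$. The box
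\[
\Bigl(P',\ V_2\times\prod_{v\in P'\setminus P}\delta_1^{-1}\Sigma_v\Bigr)
\]
contains $h$, so it is attained by some $\delta_2$. Then $\delta_1\delta_2\in\Gamma V_1\Gamma V_2\subset\Gamma V$. For $v\in P'\setminus P$ we have $\delta_1\delta_2\in\Sigma_v$ by construction. For $v\notin P'$ we have $\delta_1\delta_2\in K_v\Sigma_v=\Sigma_v$. So $\delta_1\delta_2$ attains $(P,V)$.

(4) Let $c_1,\dots,c_n$ represent $G(k_S)/\Gamma$. Suppose that no $c_ih$ lies in $M(\Gamma)$. Choose boxes $(P,V_i)$ containing $c_ih$, with a common $P$, that are not attained for $\Gamma$. The box $(P,\bigcap_ic_i^{-1}V_i)$ contains $h$, so it is attained for $G(k_S)$ by some $\delta$. Then $\delta\in\Gamma V_i$ for some $i$, a contradiction. Hence some $c_ih$ lies in $M(\Gamma)$. By (3) so does $(c_ih)^n=c_i^nh^n$. Since $c_i^n\in\Gamma$, part (1) applies.
\end{proof}

\subsection{Approximation by curves}
For $v\notin S$, let $\Theta_v$ be the closure of $\Lambda_u\cdot N_1(k_v)$ in $G(k_v)$. By Lemma \ref{Lambda}, it is an open subgroup of $(L_uN_1)(k_v)$.

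\begin{lem}\label{powers}
For $v\notin S$ and $h\in\Theta_v$, we have $h^n\in M$.
\end{lem}

\begin{proof}
By Lemma \ref{monoid}, the set $G(k_v)\cap M(G(k_S))$ is a closed monoid, and it suffices to show that it contains $\Theta_v$. It contains $N_1(k_v)$, since $N_1(k)$ is dense in $N_1(\A^S)$.

Let $\gamma$ be a $u$-curve regular at $\tau\in k$. Consider a box $(P,V)$ containing the element $\gamma(\tau)$ of $G(k_v)\subset G(\A)$. We may assume that $v\in P$, that $V$ is a product, and that $\gamma u$ extends to a morphism $\BA^1_{\CO_P}\to\CX$. Since $k$ is dense in $\A^S$, there is $t\in\CO_P$ as close as we wish to $\tau$ at $v$, and to $0$ at the other places of $P\setminus S$. Then $\gamma(t)\in G(k_S)V$, and $\gamma(t)u\in\CX(\CO_P)$. So $\gamma(t)$ attains the box for $G(k_S)$.
\end{proof}

\begin{lem}\label{split}
There is a non-archimedean place $w\notin S$ such that $G^{ss}$ is split over $k_w$ and $G^{ssu}(k_w)\subset\Theta_w$.
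\end{lem}

\begin{proof}
By Proposition \ref{enough}, $L_u$ maps onto the adjoint group of $G/N_1$. For each $k$-simple factor $F$ of this adjoint group, choose a $u$-curve with non-constant image in $F$. Its components in the simple factors of $F_{\bk}$ are Galois conjugate. So all of them are non-constant, and each has a pole in $\mathbb P^1(\bk)$. Choose a finite Galois extension of $k$ that splits $G^{ss}$ and over which all these poles are rational. Let $w\notin S$ be a non-archimedean place that splits completely in it.

Over $k_w$, the group $G^{ssu}/N_1$ is a product of split simply connected simple groups $F_j$. The image of $\Theta_w$ in $F_j^{ad}(k_w)$ is open. It is also unbounded: evaluate one of the chosen curves at points of $k$ that tend $w$-adically to a pole. Let $F_j^{ad}(k_w)^\dagger$ be the image of $F_j(k_w)$ in $F_j^{ad}(k_w)$; it has finite index. By a theorem of Tits \cite{P}, every proper open subgroup of $F_j^{ad}(k_w)^\dagger$ is bounded. Hence the image of $\Theta_w$ contains $F_j^{ad}(k_w)^\dagger$.

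Let $\bar\Theta$ be the image of $\Theta_w$ in $(G/N_1)(k_w)$. The subgroup $\bar\Theta\cap F_j(k_w)$ is open in $F_j(k_w)$, because $G^{ssu}\subset L_uN_1$. It is normalized by $\bar\Theta$, which acts through $F_j^{ad}(k_w)$. By the previous paragraph it is normal in $F_j(k_w)$. Proper normal subgroups of $F_j(k_w)$ are central, so $F_j(k_w)\subset\bar\Theta$ for all $j$. Since $N_1(k_w)\subset\Theta_w$, the lemma follows.
\end{proof}

\begin{thm}\label{orbit}
The set $M$ contains $D$ and, for every place $v$, an open subgroup of $G_1(k_v)$. In particular, $Du$ lies in the closure of $\Gamma G(k)u$ in $X(\A)$.
\end{thm}

\begin{proof}
For $v\in S$, the set $M$ contains the open subgroup $\Gamma\cap G(k_v)$. For $v\notin S$, the group $\Theta_v\cap G_1(k_v)$ is open in $G_1(k_v)$ by Proposition \ref{enough}. Its $n$-th powers generate an open subgroup, which lies in $M$ by Lemmas \ref{powers} and \ref{monoid}(3). It follows that $G_1(k_\infty)^+\subset M$.

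Let $w$ be as in Lemma \ref{split}. The group $G^{ssu}(k_w)$ is generated by unipotent elements, and these are $n$-th powers in it. Hence $G^{ssu}(k_w)\subset M$. By strong approximation off $w$, the set $G^{ssu}(k)G^{ssu}(k_w)$ is dense in $G^{ssu}(\A)$. So $G^{ssu}(\A)\subset M$ by Lemma \ref{monoid}(1). Parts (3) and (1) of that lemma now give $D\subset M$, and part (2) gives the last assertion.
\end{proof}

\section{Hecke characters}\label{s5}

In this section we describe the characters of $G(\A)/D$ and define the obstruction set of Theorem \ref{intro2}. A Hecke character $\chi$ of a torus $R$ has finite order if and only if it is trivial on $R(k_\infty)^+$, by the finiteness of class numbers. We call $\chi$ \emph{$S$-finite} if $\chi(R(k_S))$ is finite. Thus (B) says that every $S$-finite Hecke character of $X^{tor}$ has finite order.

A torus $T$ is \emph{coflasque} if $H^1(\Delta,T^*)=0$ for every subgroup $\Delta$ of the Galois group of its splitting field.

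\begin{lem}\label{tori}
Let $\alpha:R\to T$ be a surjective homomorphism of tori, and let $J$ be the kernel of $R(k_\infty)^+\to T(k_\infty)^+$.

(1) Let $\chi$ be an $S$-finite Hecke character of $R$ that is trivial on $J$. Then $\chi=\chi'\circ\alpha$ on $R(k_\infty)^+$ for some $S$-finite Hecke character $\chi'$ of $T$.

(2) If $\Ker(\alpha)$ is connected and $T$ is coflasque, then $J$ is connected.
\end{lem}

\begin{proof}
(1) The character $\chi$ induces a character $\omega$ of $T(k_\infty)^+=R(k_\infty)^+/J$. It is trivial on a compact open subgroup $K$ of the finite adelic points of $R$. So $\omega$ is trivial on the image of $R(k)\cap(R(k_\infty)^+\times K)$. This image is an arithmetic subgroup of $T(k)$ \cite[Theorem 4.1]{PR}. By Chevalley's congruence subgroup theorem \cite{Ch}, it contains $T(k)\cap(T(k_\infty)^+\times K')$ for some compact open subgroup $K'$. Hence $\omega\otimes1$ on $T(k_\infty)^+\times K'$ defines a character of an open subgroup of $T(\A)/T(k)$. Extend it to a Hecke character $\chi'$. The quotient $\chi/(\chi'\circ\alpha)$ has finite order, and $\alpha(R(k_S))$ has finite index in $T(k_S)$. So $\chi'$ is $S$-finite.

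(2) It suffices to show that $\pi_1(R(k_v)^+)\to\pi_1(T(k_v)^+)$ is onto for each archimedean $v$. The map of cocharacter lattices $R_*\to T_*$ is onto, which settles the complex places. At a real place, the fundamental groups are the sublattices on which complex conjugation $\sigma$ acts by $-1$. Being coflasque, $T_{k_v}$ is a product of copies of $\BG_m$ and $\mathrm{Res}_{\mathbb C/\mathbb R}\BG_m$. So the sublattice for $T$ is $(1-\sigma)T_*$, which is the image of $(1-\sigma)R_*$.
\end{proof}

\begin{lem}\label{compact}
Suppose that $G^{ssu}$ is simply connected. Let $\rho:G\to R=G^{tor}$ be the quotient map, and let $D$ be as in \eqref{defD}.

(1) The map $\rho$ identifies $G(\A)/G(k)G^{ssu}(\A)$ with an open subgroup of $R(\A)/R(k)$.

(2) The group $G(\A)/D$ is compact. Each of its characters has the form $\chi_R\circ\rho$, where $\chi_R$ is an $S$-finite Hecke character of $R$.
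\end{lem}

\begin{proof}
The map $G(\A)\to R(\A)$ has kernel $G^{ssu}(\A)$, and it is open because $G^{ssu}$ is connected. If $\rho(g)\in R(k)$, the fibre over $\rho(g)$ is a $G^{ssu}$-torsor with an adelic point, so it has a rational point. This proves (1).

The quotient of $R(\A)/R(k)$ by its maximal compact subgroup is a real vector space, in which every $R(k_v)$ has cocompact image. Since $S\ne\emptyset$ and $\rho(\Gamma)$ has finite index in $R(k_S)$, the group $R(\A)/\overline{R(k)\rho(\Gamma)}$ is compact. By (1), $G(\A)/D$ is a quotient of an open subgroup of it. Characters of this subgroup extend to the whole group, which gives (2).
\end{proof}

\begin{defi}\label{defBH}
Let $X$ be a smooth geometrically integral variety. Let $\BH_S(X)$ be the set of functions $\theta:X(\A)\to\mathbb C^\times$ for which there exist a torsor $p:Y\to X$ under a quasi-trivial torus, a morphism $f:Y\to R$ to a torus, an $S$-finite Hecke character $\chi$ of $R$, and a class $b\in\Br(Y)$, such that
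\[
\theta(p(y))=\chi(f(y))\,e^{2\pi i\langle b,y\rangle}\qquad\text{for all }y\in Y(\A).
\]
The \emph{Brauer--Hecke set} $X(\A)^{\BH_S}$ consists of the points $x$ with $\theta(x)=1$ for all $\theta\in\BH_S(X)$.
\end{defi}

By Hilbert's Theorem 90, such a map $p$ is surjective on rational points and on adelic points. Therefore $X(k)\subset X(\A)^{\BH_S}$. Taking $Y=X$ and $\chi=1$ shows that $X(\A)^{\BH_S}\subset X(\A)^{\Br}$.

\section{The main results}\label{s6}

In this section $X$ is an almost homogeneous $G$-variety, and $\Gamma\subset G(k_S)$ is an open subgroup of finite index. We begin with two reductions. By \cite{CT}, $G$ is the quotient by a central torus of a connected linear group $G'$ with $G'^{\,ssu}$ simply connected. Passing to $G'$ preserves the connectedness of stabilizers, and the inverse image of $\Gamma$ is open of finite index. So we assume that $G^{ssu}$ is simply connected. We may also shrink $\Gamma$, so we assume that it is normal. The group $D$ is defined by \eqref{defD}.

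\subsection{The criterion and Question \ref{q1}}
Let $\Br_G(X)\subset\Br(X)$ be the invariant Brauer subgroup of \cite[D\'efinition 3.1]{C}. By \cite[Proposition 3.9]{C}, to each $b\in\Br_G(X)$ corresponds a class $\lambda(b)\in\Br_1(G)$ such that
\begin{equation}\label{sansuc}
\langle b,gx\rangle=\langle\lambda(b),g\rangle+\langle b,x\rangle\qquad(g\in G(\A),\ x\in X(\A)).
\end{equation}
The next statement is a combination of results of Cao and Harari. It needs neither (H1) nor (H2).

\begin{prop}\label{cao}
Suppose that the stabilizer is connected. Then every $x\in X(\A)^{\Br_G(X)}$ is the limit of a sequence $s_ia_iu_i$, with $s_i\in G^{ssu}(\A)$, $a_i\in G(k_\infty)^+$ and $u_i\in U(k)$.
\end{prop}

\begin{proof}
By \cite[Th\'eor\`eme 4.6(1) and Proposition 3.4(3)]{C}, every neighbourhood of $x$ in $X(\A)$ meets $U(\A)^{\Br_G(U)}$. By \cite[Corollaire 5.13]{C},
\[
U(\A)^{\Br_G(U)}=G(\A)^{\Br_1(G)}\cdot U(k).
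\]
For the torus $R=G^{tor}$, the set $R(\A)^{\Br_1(R)}$ is the closure of $R(k)R(k_\infty)^+$ \cite[Th\'eor\`eme 2]{Ha}. By Lemma \ref{compact}(1), $G(\A)^{\Br_1(G)}$ therefore lies in the closure of $G^{ssu}(\A)G(k_\infty)^+G(k)$.
\end{proof}

\begin{lem}\label{limit}
Suppose that {\rm(A)} holds, and let $s_ia_iu_i\to x$ be a sequence as above. If $\chi(a_i)\to1$ for every character $\chi$ of $G(\A)/D$, then $x$ lies in the closure of $\Gamma U(k)$.
\end{lem}

\begin{proof}
The group $G(\A)/D$ is compact and commutative, so the image of $s_ia_i$ in it tends to $1$. The quotient map is open. Hence $s_ia_i=\varepsilon_id_i$, with $d_i\in D$ and $\varepsilon_i\to1$ in $G(\A)$. Then $d_iu_i=\varepsilon_i^{-1}s_ia_iu_i\to x$. By Theorem \ref{orbit} applied to $u_i$, each $d_iu_i$ lies in the closure of $\Gamma U(k)$.
\end{proof}

\begin{thm}\label{main}
Suppose that the stabilizer is connected.

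(1) If {\rm(A)} and {\rm(B)} hold, the closure of $\Gamma U(k)$ in $X(\A)$ contains $X(\A)^{\Br_G(X)}$.

(2) If $X(k)$ is dense in $\pr^S(X(\A)^{\Br})$, then {\rm(A)} and {\rm(B)} hold.
\end{thm}

\begin{proof}
(1) Let $\chi=\chi_R\circ\rho$ be a character of $G(\A)/D$, as in Lemma \ref{compact}. The kernel $J$ of $R(k_\infty)^+\to T(k_\infty)^+$ has finitely many components, and its identity component is $\rho(G_1(k_\infty)^+)$. So $\chi_R^m$ is trivial on $J$ for some $m\ge1$. By Lemma \ref{tori}(1), $\chi^m=\chi'\circ\psi$ on $G(k_\infty)^+$, where $\chi'$ is an $S$-finite Hecke character of $T$. By (B), $\chi'$ has finite order. Thus $\chi$ has finite order on the connected group $G(k_\infty)^+$, and is trivial there. Now apply Proposition \ref{cao} and Lemma \ref{limit}.

(2) Let $u\in U(k)$, $w\notin S$ and $g\in G^{ssu}(k_w)$. We have $\Br(G^{ssu})=\Br(k)$ by \cite[Lemma 2.1]{CDX}. Pulling back along the orbit map $G^{ssu}\to X$, we see that the adelic point $gu$ lies in $X(\A)^{\Br}$. Let $f\in k[X]^b$. The set $f(X(k))\subset k$ is bounded in $k_S$, so it is closed in $\A^S$. By density, the image of $f(gu)$ in $\A^S$ lies in $k$. Its components away from $w$ equal $f(u)$, hence so does its component at $w$. As $u$ and $g$ range over Zariski dense sets, $f$ is invariant under $G^{ssu}$. Lemmas \ref{bounded} and \ref{condA} give (A).

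Let $\chi$ be a Hecke character of $T$ that is trivial on $T(k_S)$. Then $\chi\circ\pi$ is a continuous function on $X(\A^S)$, equal to $1$ on $X(k)$. By density it equals $1$ on $X(\A)^{\Br}$, which contains $G(k_\infty)^+u$. So $\chi$ is trivial on $\psi(G(k_\infty)^+)=T(k_\infty)^+$, and has finite order.
\end{proof}

Theorem \ref{intro1} follows, since $\Gamma$ does not change the components outside $S$.

\begin{cor}
Suppose that the stabilizer is connected and that $X_{\bk}$ contains a complete $G$-orbit. Then $X$ satisfies strong approximation with Brauer--Manin obstruction off any single place.
\end{cor}

\begin{proof}
The complete orbit maps to a fixed point in each of the affine homogeneous spaces $Z$ and $T$. So both are points, and (A) and (B) hold.
\end{proof}

\begin{exam}
Let $k=\BQ$.

(1) Let $m\geq2$ be even and $n\ge2m$. Let $X$ be the variety of $n\times m$ matrices $x$ of rank $m$ such that ${}^txx$ is a scalar $\mu$, possibly zero. It is almost homogeneous under $\mathrm{SO}_n\times\mathrm{GO}_m^+$, with stabilizer $\mathrm{SO}_m\times\mathrm{SO}_{n-m}$. Hypothesis (H1) fails for $S=\{\infty\}$. The quotient $X/\BG_m$ has a complement of codimension at least $2$ in its closure in $\mathbb P^{nm-1}$, so it has only constant functions. Hence $k[X]^b=k$. An invertible function $f$ is homogeneous, of degree $d\ge0$ after inverting it if necessary. Then $\mu^d/f^2$ is constant, and $\mu$ has zeros on $X_{\bk}$, so $d=0$ and $f$ is constant. Thus (A) and (B) hold.

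(2) Suppose that $X^{tor}=\BG_m$. For $S=\{p\}$, condition (B) fails because of the character $|\cdot|^{2\pi i/\log p}$. For $S=\{p,q\}$ with distinct primes, it holds because $\log p/\log q$ is irrational, although (H2) fails.
\end{exam}

\subsection{The closure of the rational points and Question \ref{q2}}\label{secq2}
We now drop (B). The descent in the next proof adapts the use of quasi-trivial and coflasque tori in \cite[\S4]{CDX} and \cite[\S5]{C}.

\begin{prop}\label{BH}
Suppose that the stabilizer is connected and that {\rm(A)} holds. Then the closure of $\Gamma U(k)$ in $X(\A)$ contains $X(\A)^{\BH_S}$.
\end{prop}

\begin{proof}
\emph{Step 1: a torsor over $X$.} By \cite[Proposition 1.3]{CTS}, there is an exact sequence of tori
\[
1\to Q\to T'\to T\to1
\]
with $Q$ quasi-trivial and $T'$ coflasque. Put $Y=X\times_TT'$, with projections $p:Y\to X$ and $\pi':Y\to T'$. Replace $G$ by $G\times_TT'$, and $\Gamma$ by its inverse image; this does not change $G^{ssu}$. Now $Q$ is a central subgroup of $G$, contained in $G_1$, and $p$ is a $Q$-torsor. Both $X$ and $Y$ are almost homogeneous under $G$ with connected stabilizer. The morphism $\pi'$ is equivariant for a surjection $\psi':G\to T'$, whose kernel is connected by Lemma \ref{connected} and is contained in $G_1$.

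\emph{Step 2: choice of a lift.} Let $\mathcal B$ be the group of functions on $Y(\A)$ of the form
\[
\theta(y)=\chi'(\pi'(y))\,e^{2\pi i\langle b,y\rangle},
\]
where $b\in\Br_G(Y)$ and $\chi'$ is an $S$-finite Hecke character of $T'$ with $\chi'(Q(\A))$ finite. By \eqref{sansuc}, we have $\theta(qy)=\epsilon_\theta(q)\theta(y)$ for $q\in Q(\A)$, where $\epsilon_\theta$ is a Hecke character of $Q$ of finite order. If $\epsilon_\theta=1$, then $\theta$ descends to an element of $\BH_S(X)$.

Let $x\in X(\A)^{\BH_S}$, and let $y\in Y(\A)$ lift $x$. By the last remark, the homomorphism $\theta\mapsto\theta(y)$ factors through $\theta\mapsto\epsilon_\theta$. Extend it to a character of the discrete group of all Hecke characters of $Q$ of finite order. Since $Q$ is quasi-trivial and the reciprocity map of a number field is surjective, this character is evaluation at some $q\in Q(\A)$. Replacing $y$ by $q^{-1}y$, we obtain $\theta(y)=1$ for all $\theta\in\mathcal B$.

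\emph{Step 3: approximation.} In particular $y\in Y(\A)^{\Br_G(Y)}$. Proposition \ref{cao} for $Y$ gives a sequence $s_ia_iy_i\to y$, with $y_i\in p^{-1}(U)(k)$. Then $s_ia_ip(y_i)\to x$.

Let $\chi=\chi_R\circ\rho$ be a character of $G(\A)/D$. By Lemma \ref{tori}(2), the kernel of $R(k_\infty)^+\to T'(k_\infty)^+$ is connected. It therefore lies in $\rho(G_1(k_\infty)^+)$, on which $\chi_R$ is trivial. Lemma \ref{tori}(1) gives an $S$-finite Hecke character $\chi'$ of $T'$ with $\chi=\chi'\circ\psi'$ on $G(k_\infty)^+$. Since $Q\subset G_1$, the character $\chi'$ is trivial on $Q(k_\infty)^+$. So it has finite order on $Q(\A)$, and $\chi'\circ\pi'\in\mathcal B$. Consequently
\[
\chi(a_i)=\chi'\bigl(\pi'(s_ia_iy_i)\bigr)\longrightarrow\chi'(\pi'(y))=1.
\]
Lemma \ref{limit} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro2}]
The assertions on $Z$ and on the fibres are in Proposition \ref{quotient}. Since $Z(k)$ is closed and discrete in $Z(\A^S)$, the closure of $X(k)$ is the disjoint union of the closures of the sets $X_z(k)$, for $z\in Z(k)$. It remains to show that $X_z(k)$ is dense in $\pr^S(X_z(\A)^{\BH_S})$.

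We may assume that $X_z(\A)^{\Br(X_z)}\neq\emptyset$. A smooth compactification of $X_z$ then has a non-empty Brauer--Manin set. It is also a compactification of $U_z$, which is a homogeneous space of a connected linear group with connected geometric stabilizers. By Borovoi's theorem \cite{B}, it follows that $U_z(k)\ne\emptyset$. So $X_z$ is almost homogeneous with connected stabilizer, and it satisfies (A) by Proposition \ref{quotient}(3). Proposition \ref{BH} gives the density.

If $S\supset\infty_k$, then $X_z$ satisfies (B). If $\bk[X]^\times=\bk^\times$, it does so as well, since $X_z^{tor}=1$ by Proposition \ref{quotient}(3). In these two cases we apply Theorem \ref{main}(1) instead.
\end{proof}

\subsection{Integral points for arbitrary stabilizers}\label{secint}

\begin{proof}[Proof of Theorem \ref{intro3}]
The values of a function $f\in k[X]$ on $\CX(\CO_S)$ have bounded denominators. If $f\in k[X]^b$, they are therefore finite in number. If $f$ is invertible, they lie in finitely many cosets of $\CO_S^\times$, and this group is finite when $|S|=1$. So the conditions are necessary.

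Suppose that they hold. Then (A) holds. Let $u\in\CX(\CO_S)\cap U(k)$. Choose a compact open subgroup $K\subset G(\A^S)$ such that $Ku$ lies in the open set $\prod_{v\notin S}\CX(\CO_v)$, and put $\Delta=G(k)\cap K$. Take $\Gamma=G(k_S)$ and a place $w\notin S$. By Theorem \ref{orbit}, there is an open subgroup $K_1\subset G_1(k_w)$ contained in both $M$ and $K$. By Lemma \ref{monoid}, $\Delta K_1u$ lies in the closure of $G(k)u$ in $X(\A^S)$. It lies in $Ku$ as well, hence in the closure of $\CX(\CO_S)$. Looking at the component at $w$, we see that the Zariski closure of $\CX(\CO_S)$ contains $\Delta G_1u$.

It remains to show that the image of $\Delta$ in the torus $G/G_1$ is Zariski dense. Let $T_2$ be the quotient of $G/G_1$ by the Zariski closure of this image. The image of $\Delta$ in $T_2$ is trivial, and it is an $S$-arithmetic subgroup. Dirichlet's unit theorem for tori \cite[\S5.4]{PR} gives
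\[
\sum_{v\in S}\mathrm{rank}_{k_v}T_2=\mathrm{rank}_kT_2 .
\]
Each term on the left is at least $\mathrm{rank}_kT_2$. So if $|S|\ge2$, all these ranks vanish. If $|S|=1$, then $T$ is anisotropic over $k$, because $k[X]^\times=k^\times$. Since $G/G_1$ is isogenous to $T$, the ranks again vanish. Thus $T_2(k_S)$ is compact. But $T_2$ is isogenous to a quotient of $T$, whose regular functions pull back to $k[X]^b=k$. Hence $T_2=1$.
\end{proof}

\end{document}
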